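# Suppression of blow-up by stationary and mixing flows in the fully parabolic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong shear and mixing flows prevent blow-up in the parabolic–elliptic Keller–Segel equation. We treat the fully parabolic system on the torus, where the flow also amplifies the chemical gradient. Stationary shear flows of finite type suppress blow-up for all data on $\mathbb T^2$, and for all data of mass below the sharp value $16\pi^2$ on $\mathbb T^3$. Helical flows and fine cellular flows do so for all data on $\mathbb T^3$. For $p>d/2$, small dissipation time alone gives a uniform $L^p$ bound when the initial chemical has oscillation less than $2\pi/\sqrt p$, and this constant is optimal.

## 1. Introduction

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d\ge2$ and $\gamma\ge0$, consider
$$
Ln=-\nabla\cdot(n\nabla c),\qquad Lc=n-\bar n-\gamma c,\qquad L:=\partial_t+u\cdot\nabla-\Delta. \tag{1}
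$$
The data $(n_0,c_0)$ are smooth, with $n_0\ge0$, mass $M=\int n_0>0$ and $\int c_0=0$. The constant $\bar n$ is the mean of $n$; subtracting it changes $c$ only by a function of time. A *flow* $u$ is a prescribed smooth, bounded, divergence-free field on $[0,\infty)\times\mathbb T^d$.

### Previous results

When the second equation is elliptic, blow-up is suppressed by:

- relaxation enhancing flows (Kiselev–Xu [KX]);
- all flows of small dissipation time, including fine cellular flows (Iyer–Xu–Zlatoš [IXZ]);
- stationary shear flows, under a mass restriction in 3D (Bedrossian–He [BH]);
- planar helical flows (Feng–Shi–Wang [FSW]);
- 3D Navier–Stokes flows near Couette flow, under a mass restriction (Cui–Wang–Wang [CWW], sharpened in [CWWW]).

Much less is known for (1), because a strong flow makes $\nabla c$ large. On unbounded domains, monotone shear flows were treated for small $\nabla c_0$ in [H1, ZZZ, DSW]. Chen–Cui–Wang–Zhang [CCWZ] recently removed this smallness for Couette flow on $\mathbb T\times\mathbb R$, with Navier–Stokes coupling.

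On $\mathbb T^3$, He constructed special *time-dependent* flows that work for all data [H2], and time-dependent shear flows that work for $M<16\pi^2$ [H3]. He explains in [H2, §1.1] why perturbative estimates break down for stationary shear flows with critical points and for exponentially mixing flows. To our knowledge, no stationary flow on a torus was known to suppress blow-up in (1), and no dissipation-time criterion was known, even for $c_0=0$.

### New results

Write $\mathbb T^d=\mathbb T^k_x\times\mathbb T^m_y$ with $k\ge1$. A smooth $v:\mathbb T^m\to\mathbb R^k$ has *finite type* if, for each $\xi\in\mathbb Z^k\setminus\{0\}$, there is no point where all derivatives of positive order of $\xi\cdot v$ vanish.

**Theorem 1 (shear flows).** Let $u=A(v(y),0)$ with $v$ of finite type, and put $M_*=8\pi(2\pi)^{d-2}$.

(a) Suppose $m=1$, or $m=2$ and $M<M_*$. For all such data and all sufficiently large $A$, the solution is global and bounded.

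(b) If $m=2$, $M>M_*$ and $M\notin M_*\mathbb N$, there are data of mass $M$ for which $n$ is unbounded for every $A$.

Thus $A(\sin y,0)$ on $\mathbb T^2$ and $A(\sin y,\cos y,0)$ on $\mathbb T^3$ suppress blow-up for all data. For $A(\sin y_1,0,0)$ on $\mathbb T^3$ the critical mass is exactly $16\pi^2$.

Let $S(t,s)$ be the solution operator of $Lf=0$. The *dissipation time* $\tau(u)$ is the infimum of those $t$ for which $S(s+t,s)$ has norm at most $1/2$ on mean-zero $L^2$ for all $s\ge 0$.

**Theorem 2 (mixing flows).** In both cases below, the solution is global and bounded, and $(n,c)\to(\bar n,0)$ exponentially in $L^2$.

(a) Let $p>d/2$ and $\max c_0-\min c_0\le K<2\pi/\sqrt p$. Let $u$ be any flow with $\tau(u)\le\tau_0$. In this case also $\sup_t\|n\|_p\le R$. Here $\tau_0>0$ and $R$ depend only on $d,\gamma,p,K,\|n_0\|_p$.

(b) Let the data be arbitrary. Let $u=NU(N\,\cdot)$, where $U$ is a stationary mean-zero flow with effective diffusivity matrix $D\ge D_0\,\mathrm{Id}$. Here $D_0$ depends on the data, and $N\in\mathbb N$ is large depending on the data and $U$.

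Part (a) applies at large amplitude to every relaxation enhancing flow [CKRZ], for any $n_0$ and any $c_0$ of oscillation below $2\pi\sqrt{2/d}$. Part (b) applies to the cellular flows of [IXZ] for $d=2,3$.

**Theorem 3 (sharpness).** Let $p>1$, $K>2\pi/\sqrt p$, $n_0\equiv\bar n>0$ and $c_0=\frac K2\cos x_1$. For every $\varepsilon>0$ there is a flow with $\tau(u)\le\varepsilon$ such that $\|n(t)\|_p\ge1/\varepsilon$ at some time $t\le\varepsilon$.

So the uniform bound of [IXZ] extends to (1) below an explicit oscillation threshold and fails above it. Theorem 3 asserts norm inflation, not a finite-time singularity. We do not decide whether every fixed relaxation enhancing flow works for $c_0$ of large oscillation.

### The idea

The component that suffers transient growth is split off and placed in the linear operator. As in [CWW], the averaged mode is controlled through its mass, with the other modes acting as a small forcing.

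In an analogous splitting in [CWW], the growing component is the lift-up velocity. Here it is the gradient of the transported initial chemical; a similar splitting of $c$ appears in [CCWZ]. The new step is to absorb this gradient into a Feynman–Kac weight, so that it never has to be bounded in a Sobolev norm. Weights that are explicit functions of $c$ are familiar from chemotaxis–consumption models [T, BK].

## 2. Estimates independent of the flow

We allow $m=0$ and assume that the $y$-components of $u$ vanish, which is no restriction when $m=0$. Let $P$ be the average in $x$ and $Q=1-P$. Both commute with $L$. Define $\tau_Q(u)$ like $\tau(u)$, using the range of $Q$. For $m=0$ we have $\tau_Q=\tau$.

Nash's argument does not see a divergence-free drift. It gives
$$
\|S(s+t,s)f\|_\infty\le C(1+t^{-d/2q})\|f\|_q,\qquad 1\le q\le\infty, \tag{2}
$$
with $C$ independent of $u$. Splitting the time interval into thirds gives
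$$
\|S(s+t,s)Qf\|_\infty\le C(1+t^{-d/2})\,2^{-t/(3\tau_Q)}\|f\|_1. \tag{3}
$$

System (1) has a unique maximal smooth solution. It conserves mass, and $n>0$ for $t>0$. The following continuation criterion is standard.

**Lemma 1.** If $\|n\|_p$ stays bounded for some $p>d/2$, the solution is global and bounded.

*Proof.* Every flow has $\tau\le1$ by Poincaré's inequality. So (2), (3) with $m=0$, and Duhamel's formula bound $c$. Take $q>\max(p,d)$ with $1/p-1/q<1/d$. Since $u$ is bounded, heat kernel estimates on unit time intervals bound $\nabla c$ in $L^q$. Then $\partial_tn=\Delta n-\nabla\cdot(n(u+\nabla c))$ has a drift bounded in $L^q$, and Moser iteration bounds $n$. Parabolic regularity continues the solution. ∎

For bounded measurable $W\ge0$ put
$$
\mathcal E_T(W)=\sup_{t\le T,\ X_0\in\mathbb T^d}\ \mathbb E\exp\int_0^tW(t-s,X_s)\,ds,\qquad dX_s=-u(t-s,X_s)\,ds+dB_s,
$$
where $B$ is Brownian motion with generator $\Delta$. We use three facts.

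- **(E1)** $\mathcal E_T(\sum\theta_iW_i)\le\prod\mathcal E_T(W_i)^{\theta_i}$ if $\theta_i\ge0$ and $\sum\theta_i=1$. This is Hölder's inequality.
- **(E2)** If $\psi>0$ and $L\psi\ge W\psi$, then $\mathcal E_T(W)\le\sup\psi/\inf\psi$. This follows from Itô's formula.
- **(E3)** If $LG\ge W$ and $0\le G\le1/2$, then $\mathcal E_T(W)\le2$. This is Khasminskii's lemma: take $\psi=1+2G$ in (E2).

**Lemma 2.** Let $p>1$, let $\psi>0$ be smooth, and set $f=(n/\psi)^{p/2}$. Then
$$
\frac1{p-1}\frac d{dt}\int\psi f^2=-\frac4p\int\psi|\nabla f|^2+2\int\psi f\,\nabla f\cdot\nabla c-\int f^2L\psi. \tag{4}
$$
Consequently $\|n(T)\|_p\le\mathcal E_T(\tfrac p4|\nabla c|^2)\,\|n_0\|_p$.

*Proof.* Put $w=n/\psi$. The transport terms integrate to zero, so
$$
\frac d{dt}\int\psi w^p=p\int w^{p-1}\nabla\cdot(\nabla n-n\nabla c)-(p-1)\int w^p(\Delta\psi+L\psi).
$$
Integrate by parts and use $\nabla n=\psi\nabla w+w\nabla\psi$. The terms containing $\nabla\psi$ cancel, which gives (4).

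Now let $L\psi=\frac p4|\nabla c|^2\psi$ with $\psi(0)=1$. Completing the square shows that (4) is nonpositive. The Feynman–Kac formula gives $1\le\psi\le\mathcal E_T(\frac p4|\nabla c|^2)$, and the bound follows. ∎

**Lemma 3.** Let $p>d/2$. Suppose $Lb+\gamma b=g$ on $[s,T]$, with $|b|\le\varepsilon$ and $\|g\|_p\le R$. Then the solution of $(L+1)G=|\nabla b|^2$, $G(s)=0$, satisfies $0\le G\le C(\varepsilon^2+\varepsilon R)$, with $C=C(d,p)$.

*Proof.* We have $(L+1)(b^2+2G)\le\varepsilon^2+2\varepsilon|g|$. Apply Duhamel's formula and (2), noting that $e^{-t}(1+t^{-d/2p})$ is integrable on $(0,\infty)$. ∎

## 3. The averaged system

In this section $m\in\{1,2\}$ and integrals are over $\mathbb T^m$. The averages $\rho=Pn$ and $z=Pc$ solve
$$
\rho_t=\Delta\rho-\nabla\cdot(\rho\nabla z+J),\qquad z_t=\Delta z-\gamma z+\rho-\bar n, \tag{5}
$$
where $J=P(n\nabla_yQc)$, $\int z=0$ and $\int\rho=\mu:=M/(2\pi)^k$. Define
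$$
F=\int\Big(\rho\log\rho-\rho z+\tfrac12|\nabla z|^2+\tfrac\gamma2z^2\Big),\qquad
\mathcal D=\int\rho|\nabla(\log\rho-z)|^2+\|\Delta z-\gamma z+\rho-\bar n\|_2^2 .
$$
Differentiating,
$$
F'=-\mathcal D+\int J\cdot\nabla(\log\rho-z)\le-\frac12\mathcal D+\frac12\int\frac{|J|^2}\rho. \tag{6}
$$

A *steady state* is a pair with $\rho=\mu e^z/\int e^z$ and $-\Delta z+\gamma z=\rho-\bar n$. We need the following fact.

**(S)** If $m=1$, or if $m=2$ and $\mu\notin8\pi\mathbb N$, then $F$ is bounded on the set of steady states.

For $m=1$ this holds because the Green function is bounded. For $m=2$ we use the compactness theorem of Brezis–Merle, Li–Shafrir and Li [L]. It states that, for $\mu\notin8\pi\mathbb N$ and $\log V$ in a bounded subset of $C^1$, the mean-zero solutions of
$$
-\Delta\zeta=\mu\Big(\frac{Ve^\zeta}{\int Ve^\zeta}-\frac1{|\mathbb T^2|}\Big)
$$
are uniformly bounded. Apply it with $\log V=-\gamma(-\Delta)^{-1}z$ and $\zeta=z-\log V$. The $C^1$ bound holds because the mass bounds $z$ in every $L^q$ with $q<\infty$.

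**Lemma 4.** On any set of pairs with $\int\rho\log\rho$ and $\|z\|_{H^1}$ bounded,
$$
\mathcal I+\|z\|_{H^2}^2\le C(1+\mathcal D),\qquad \mathcal I:=\int|\nabla\rho|^2/\rho .
$$
If $\mathcal D\to0$ along a sequence in such a set, then along a subsequence $F$ converges to its value at a steady state.

*Proof.* Expanding the square gives $\mathcal I\le\mathcal D+2\|\rho\|_2\|\Delta z\|_2$. Also $\|\Delta z\|_2\le\mathcal D^{1/2}+\|\rho\|_2+C$. As in [BHN], the embedding $W^{1,1}\subset L^2$ gives
$$
\|(\rho-a)_+\|_2^2\le C\,\mathcal I\int_{\{\rho>a\}}\rho+C\le\frac{C\,\mathcal I}{\log a}+C\qquad(a\ge2).
$$
Hence $\|\rho\|_2^2\le\eta\mathcal I+C_\eta$ for every $\eta>0$, and the estimate follows.

If $\mathcal D\to0$, then $\sqrt\rho$ is bounded in $H^1$ and $z$ in $H^2$. Along a subsequence, $\rho$ converges in $L^2$ and $z$ in $H^1$, so $F$ converges. Moreover $\|\nabla\rho-\rho\nabla z\|_1\le(\mu\mathcal D)^{1/2}\to0$. Thus the limit is a steady state. ∎

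Below, $I$ ranges over the subintervals of $[t_0,T]$ of length at most one.

**Lemma 5.** Let $m=1$, or $m=2$ and $\mu<8\pi$. For each $F_0$ there are $\delta,B_0>0$, independent of $T$, with the following property. If a smooth solution of (5) with $\rho>0$ has $F(t_0)\le F_0$ and $\int_I\int|J|^2/\rho\le\delta$ for all $I$, then $\int_I\|\nabla z\|_4^4\le B_0$ for all $I$.

*Proof.* First, $F$ is bounded below and controls $\int\rho\log\rho$ and $\|z\|_{H^1}$. For $m=1$ this follows from $\int\rho z\le C\mu\|\nabla z\|_2$. For $m=2$, Jensen's inequality and the Moser–Trudinger inequality $\log\int e^z\le\|\nabla z\|_2^2/16\pi+C$ for mean-zero $z$ [F] give
$$
\int\rho z\le\frac1s\int\rho\log\rho+\frac{s\mu}{16\pi}\|\nabla z\|_2^2+C,
$$
and we choose $1<s<8\pi/\mu$.

By (S), we can fix $F_1>F_0$ above the values of $F$ at all steady states. By Lemma 4 there is $\delta\in(0,1]$ such that $\mathcal D\ge\delta$ whenever $F_1\le F\le F_1+1$. If $F$ crossed this band upwards during $[s,t]$, then (6) would give
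$$
1\le-\tfrac\delta2(t-s)+\tfrac\delta2(t-s+1)\le\tfrac12 .
$$
So $F\le F_1+1$ on $[t_0,T]$, and (6) gives $\int_I\mathcal D\le C$. Finally, $\|\nabla z\|_4^4\le C\|z\|_{H^1}^2\|z\|_{H^2}^2\le C(1+\mathcal D)$. ∎

## 4. A general criterion

**Proposition 6.** Let $m\in\{0,1\}$, or $m=2$ and $M<M_*$. Let $p>d/2$ and $0\le K<2\pi/\sqrt p$. There is $\lambda=\lambda(p,K)$ with the following property.

Suppose $c_0=c_1+c_2$ with $c_1,c_2$ smooth and $\|c_2\|_\infty\le K/2$, and let $E\ge1$. Then there are $\tau_0,R>0$, independent of $u$, such that the conditions
$$
\tau_Q(u)\le\tau_0,\qquad \mathcal E_1\big(\lambda|\nabla S(\cdot,0)c_1|^2\big)\le E
$$
imply that the solution is global and bounded, with $\|n\|_p\le R$.

If $m=0$, then also $(n,c)\to(\bar n,0)$ exponentially in $L^2$, and $\tau_0,R$ depend only on $d,\gamma,p,K,E,\|n_0\|_p$.

*Proof.* **Step 1: the initial layer.** Choose $\theta\in(0,1)$ so that $\kappa=\sqrt p/(2\theta)$ satisfies $\kappa K<\pi$. Put $\theta'=(1-\theta)/2$ and $\lambda=p/(4\theta'^2)$. Write
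$$
c=e^{-\gamma t}(h_1+h_2)+h_3,\qquad h_i=S(t,0)c_i\quad(i=1,2).
$$
Then $Lh_3+\gamma h_3=n-\bar n$ and $h_3(0)=0$. By convexity,
$$
\tfrac p4|\nabla c|^2\le\theta'\lambda|\nabla h_1|^2+\theta\kappa^2|\nabla h_2|^2+\theta'\lambda|\nabla h_3|^2 .
$$
We have $|h_2|\le K/2$ and $L\cos(\kappa h_2)=\kappa^2|\nabla h_2|^2\cos(\kappa h_2)$. So (E2) gives $\mathcal E_1(\kappa^2|\nabla h_2|^2)\le1/\cos(\kappa K/2)$.

Put $R_0=2E\|n_0\|_p/\cos(\kappa K/2)$. Suppose $\|n\|_p\le2R_0$ on $[0,T]$, where $T\le t_0\le1$. By (2), $|h_3|\le CR_0t_0^{1-d/2p}$. If $t_0$ is small, Lemma 3 and (E3), applied to $\lambda e^tG$, give $\mathcal E_T(\lambda|\nabla h_3|^2)\le2$. Then (E1) and Lemma 2 improve the assumed bound to $R_0$. By continuity and Lemma 1,
$$
\|n\|_p\le R_0\quad\text{on }[0,t_0],
$$
with $t_0$ independent of $u$.

If $m\ge1$, put $r=\min(p,2)>1$. On $\mathbb T^m$ we have $\|\nabla e^{t\Delta}\|_{L^r\to L^2}\le Ct^{-1/r}$ for $t\le1$. This bounds $\|z(t_0)\|_{H^1}$, so $F(t_0)\le F_0$ with $F_0$ independent of $u$. Take $\delta,B_0$ from Lemma 5. If $m=0$, then $z=0$, and we take $\delta=1$, $B_0=0$.

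**Step 2: later times.** Put $b=Qc$. We will choose $R\ge R_0$, then $\Lambda\ge4p$, then $\tau_0$. Assume on $[t_0,T]$ that
$$
\|n\|_p\le2R,\qquad\int_I\int n|\nabla b|^2\le\delta\quad\text{for all }I. \tag{7}
$$
By Cauchy–Schwarz, $|J|^2/\rho\le P(n|\nabla b|^2)$. So Lemma 5 gives $\int_I\|\nabla z\|_4^4\le B_0$.

Since $Lb+\gamma b=Qn$, estimates (2) and (3) give, for $t\in[t_0,T]$,
$$
\|b(t)\|_\infty\le Ct_0^{-d/2}2^{-t_0/(3\tau_0)}\|c_0\|_1+CR\int_0^\infty\min\{1+s^{-d/2p},\,(1+s^{-d/2})2^{-s/(3\tau_0)}\}\,ds .
$$
The right side tends to zero with $\tau_0$, by dominated convergence. When $m=0$, the factor $\|c_0\|_1$ is controlled by $p,K,E$. Indeed, Jensen's inequality bounds $\int_0^1\|\nabla h_1\|_2^2$ by $C\log E$, and the energy identity with Poincaré's inequality then bounds $\|Qc_1\|_2$.

Let $(L+1)G=|\nabla b|^2$ with $G(t_0)=0$. By Lemma 3, we have $e\Lambda G\le1$ once $\tau_0$ is small in terms of $R$ and $\Lambda$. Then $\psi=1+\Lambda G$ satisfies
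$$
1\le\psi\le2,\qquad L\psi\ge\Lambda|\nabla b|^2-1 .
$$
Let $Y=\int\psi f^2$ as in Lemma 2. Use
$$
2f\nabla f\cdot\nabla c\le\tfrac2p|\nabla f|^2+pf^2(|\nabla z|^2+|\nabla b|^2)
$$
in (4). Since $\Lambda\ge4p$, this gives
$$
\frac{Y'}{p-1}+\frac2p\|\nabla f\|_2^2+\frac\Lambda2\int f^2|\nabla b|^2\le\int f^2(1+2p|\nabla z|^2).
$$
Ladyzhenskaya's inequality in the variable $y$ alone gives
$$
\int f^2|\nabla z|^2\le C\|\nabla z\|_4^2\,\|f\|_2\,(\|f\|_2+\|\nabla f\|_2).
$$
Since $\int f^{2/p}\le M$, interpolation gives $\|f\|_2^2\le\eta\|\nabla f\|_2^2+C_\eta M^p$ for any $\eta>0$. Set $a(t)=C_1\|\nabla z\|_4^4$, with $C_1=C_1(d,p)$ large, and $B_1=C_1B_0$. We obtain
$$
Y'+(B_1+1)Y+\frac{(p-1)\Lambda}2\int f^2|\nabla b|^2\le aY+C_2, \tag{8}
$$
where $C_2$ does not depend on $R$ or $\Lambda$.

Because $\int_s^ta\le B_1(t-s+1)$, Gronwall's inequality gives $Y\le e^{B_1}(R_0^p+C_2)$. Define $R$ by $R^p=2^{p-1}e^{B_1}(R_0^p+C_2)$. Then $\|n\|_p\le R$.

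Integrating (8) and the equation for $G$ over $I$ gives $\int_I\int(1+f^2)|\nabla b|^2\le C/\Lambda$. Since $n\le2(1+f^2)$, a large $\Lambda$ improves the second bound in (7) to $\delta/2$. The bootstrap closes, and Lemma 1 applies.

**Step 3: convergence when $m=0$.** Now $b=c$. Fix $\sigma\in(0,1)$ small in terms of an upper bound for $\bar n$. In Step 2 take $\Lambda\ge\max(8,\sigma^{-2})$, and take $\tau_0$ so small that $\|S(s+\sigma,s)Q\|_{L^2\to L^2}\le\sigma$.

For $s\ge t_0$ put
$$
\alpha(s)=\|n(s)-\bar n\|_2,\qquad\beta(s)=\|c(s)\|_2,\qquad \mathcal N^2=\int_s^{s+\sigma}\!\!\int n^2|\nabla c|^2 .
$$
On $[s,s+\sigma]$ use $\psi=1+\Lambda e^{t-s}G\in[1,2]$, for which $L\psi\ge\Lambda|\nabla c|^2$. With $w=(n-\bar n)/\psi$, the computation of Lemma 2 gives
$$
\begin{aligned}
\frac d{dt}\int\psi w^2&=-2\int\psi|\nabla w|^2+2\int n\nabla w\cdot\nabla c-\int w^2L\psi\\
&\le-\frac\Lambda{16}\int n^2|\nabla c|^2+\frac{\Lambda\bar n^2}4\|\nabla c\|_2^2 .
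\end{aligned}
$$
Here we used $(n-\bar n)^2\ge n^2/2-\bar n^2$. The plain energy estimates on this interval give
$$
\|n(t)-S(t,s)n(s)\|_2\le\mathcal N,\qquad\|\nabla c\|_{L^2L^2}\le\beta(s)+\sigma(\alpha(s)+\mathcal N).
$$
Hence $\mathcal N\le4\sigma\alpha+2\bar n(\beta+\sigma\alpha+\sigma\mathcal N)$, and so $\mathcal N\le C(\sigma\alpha+\beta)$. By Duhamel's formula,
$$
\alpha(s+\sigma)\le\sigma\alpha(s)+\mathcal N,\qquad\beta(s+\sigma)\le\sigma\beta(s)+\sigma(\alpha(s)+\mathcal N).
$$
Thus each step multiplies $\sqrt\sigma\,\alpha+\beta$ by at most $C\sqrt\sigma\le1/2$. The same estimates control the intermediate times. ∎

## 5. Proof of Theorem 2

For (a), apply Proposition 6 with $m=0$, the constant $c_1=(\max c_0+\min c_0)/2$, and $E=1$.

For (b), take $m=0$, $p=d$, $K=0$ and $c_1=c_0$. Let $S_N(t)$ be the semigroup for $NU(N\,\cdot)$, and let $\bar S(t)=e^{t\nabla\cdot D\nabla}$. Since $U$ is the divergence of a smooth antisymmetric matrix, classical periodic homogenization applies [JKO, Ch. 2]. As $N\to\infty$:

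- $S_N(t)\to\bar S(t)$ in $L^2$ operator norm, for each $t>0$;
- $S_N(t)f\to\bar S(t)f$ uniformly on $[0,1]\times\mathbb T^d$, for each continuous $f$.

In particular $\tau(u)\le1/D_0$ for large $N$.

Let $\bar h=\bar S(t)c_0$ and $\Gamma(t)=\|\nabla\bar h\cdot D\nabla\bar h\|_\infty$. Fourier expansion and Minkowski's inequality give
$$
\int_0^\infty\Gamma\,dt\le\tfrac12\Big(\sum_\xi|\hat c_0(\xi)|\Big)^2 .
$$
So $[0,1]$ splits into at most $j$ intervals on each of which $\lambda\int\Gamma\le1/4$, with $j$ independent of $D$.

Let $h=S_N(t)c_0$. On such an interval, with left endpoint $s$, put
$$
G(t)=\tfrac\lambda2\big(S_N(t-s)[h(s)^2]-h(t)^2\big).
$$
Then $LG=\lambda|\nabla h|^2$ and $G(s)=0$. As $N\to\infty$, $G$ converges uniformly to the same expression for $\bar S$ and $\bar h$, which is at most $\lambda\int_s^t\Gamma\le1/4$. By (E3) and the Markov property, $\mathcal E_1(\lambda|\nabla h|^2)\le2^j$ for large $N$. Apply Proposition 6 with $E=2^j$, and take $D_0=1/\tau_0$. ∎

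## 6. Proof of Theorem 1

**Lemma 7.** Let $m\ge1$, and let $\varphi\in C^\infty(\mathbb T^m;\mathbb R)$ satisfy $\sum_{1\le|\alpha|\le N}|\partial^\alpha\varphi|>0$ everywhere, for some $N$. Let
$$
f_t=\Delta f-iA\varphi f,\qquad f(0)=f_0\in C^\infty,\qquad |f_0|\le1 .
$$

(i) For each $t>0$, $\|f(t)\|_\infty\to0$ as $A\to\infty$, uniformly in $f_0$.

(ii) For each $f_0$ and each $\lambda>0$, $\limsup_{A\to\infty}\mathcal E_1(\lambda|\nabla f|^2)<\infty$.

Here $\mathcal E_1$ involves only the $y$-component of $X_s$, which is a Brownian motion. Part (i) is a qualitative form of enhanced dissipation (compare [BCZ]). Part (ii) is the new point.

*Proof.* For $0<t\le1$ define
$$
\Theta(t,y)=A\sum_{1\le|\alpha|\le N}t^{1+|\alpha|/2}|\partial^\alpha\varphi(y)|\ \ge\ C^{-1}At^{1+N/2}.
$$
Taylor's formula, with this lower bound absorbing the remainder, gives
$$
\Theta(s,y+\sqrt t\,\zeta)\le C(s/t)^{3/2}(1+|\zeta|)^N\,\Theta(t,y),\qquad0<s\le t\le1. \tag{9}
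$$
The Feynman–Kac formula reads
$$
f(t,y)=\mathbb E\Big[f_0(y+\sqrt tB_1)\exp\Big(-iAt\int_0^1\varphi(y+\sqrt tB_r)\,dr\Big)\Big].
$$
So $\|f(t)\|_\infty$ is nonincreasing. Differentiating and using (9),
$$
|\nabla f(t,y)|\le\|\nabla f_0\|_\infty+Ct^{-1/2}\Theta(t,y). \tag{10}
$$

*Claim.* For each $\varepsilon\in(0,1)$ there are $R\ge1$ and $t_*>0$, independent of $A$ and $f_0$, such that $|f(t,y)|\le\varepsilon$ whenever $t\le t_*$ and $\Theta(t,y)\ge R$.

Otherwise there are solutions $f_j$ and points $(t_j,y_j)$ with $t_j\to0$, $\Theta_j\to\infty$ and $|f_j(t_j,y_j)|>\varepsilon$. Put
$$
V_j(\zeta)=A_jt_j\big(\varphi(y_j+\sqrt{t_j}\,\zeta)-\varphi(y_j)\big)/\Theta_j .
$$
Then $V_j(0)=0$ and $\sum_{1\le|\alpha|\le N}|\partial^\alpha V_j(0)|=1$, while each derivative of order above $N$ is $O(\sqrt{t_j})$. Along a subsequence, $V_j$ converges in $C^\infty_{\rm loc}$ to a nonconstant polynomial $V$.

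By Wiener's sine series, $B_r=\tilde B_r+Z\sin\pi r$, where $Z$ is a nondegenerate Gaussian vector independent of $\tilde B$. Since $B_1=\tilde B_1$,
$$
|f_j(t_j,y_j)|\le\mathbb E_{\tilde B}\big|\mathbb E_Ze^{-i\Theta_j\Phi_j(Z)}\big|,\qquad\Phi_j(Z)=\int_0^1V_j(\tilde B_r+Z\sin\pi r)\,dr .
$$
For fixed $\tilde B$, the phases $\Phi_j$ converge in $C^\infty_{\rm loc}$ to a polynomial $\Phi$. Its top-degree part is a positive multiple of that of $V$, so $\nabla\Phi\ne0$ almost everywhere.

Approximate the Gaussian density in $L^1$ by smooth functions compactly supported in $\{\nabla\Phi\ne0\}$, and integrate by parts once. The inner expectation tends to zero. Dominated convergence gives a contradiction, which proves the claim.

For fixed $t$, $\min_y\Theta(t,y)\to\infty$ as $A\to\infty$. With the monotonicity of $\|f\|_\infty$, this proves (i). It also removes the restriction $t\le t_*$ from the claim when $A$ is large. For such $A$, (10) gives
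$$
|\nabla f|^2\le W_1+C+CW_2,\qquad W_1=|\nabla f|^21_{\{|f|\le\varepsilon\}},\qquad W_2=t^{-1}\Theta^21_{\{\Theta\le R\}} .
$$

*The term $W_1$.* The function $\Psi(\zeta)=\varepsilon(\varepsilon^2+|\zeta|^2)^{1/2}$ on $\mathbb C$ is radial and convex, and its Hessian is at least $1/3$ on $|\zeta|\le\varepsilon$. Radial symmetry removes the term $iA\varphi f$ from the equation for $\Psi(f)$. So $G=3(2\varepsilon-\Psi(f))$ satisfies $(\partial_t-\Delta)G\ge W_1$ and $0\le G\le6\varepsilon$. Choose $\varepsilon\le1/(24\lambda)$. Then (E3) gives $\mathcal E_1(2\lambda W_1)\le2$.

*The term $W_2$.* By the strong Markov property at the first entrance into $\{\Theta\le R\}$, it suffices to consider starting points with $\Theta(t,y)\le R$. Put $\Xi=t^{-1/2}\sup_{s\le t}|B_s|$. By (9),
$$
\int_0^tW_2(t-s,y+B_s)\,ds\le R^2\int_0^1\min\{1,Cr^3(1+\Xi)^{2N}\}\frac{dr}r\le C_R\log(2+\Xi).
$$
The law of $\Xi$ does not depend on $t$ and has all moments. So every exponential moment of this integral is bounded uniformly in $A$. Now (E1) gives (ii). ∎

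*Proof of Theorem 1(a).* On the Fourier mode $e^{i\xi\cdot x}$, the operator $S(t,0)$ acts as $e^{-|\xi|^2t}e^{t(\Delta_y-iA\xi\cdot v)}$. By compactness, Lemma 7 applies to $\varphi=\xi\cdot v$ for each $\xi\ne0$.

Fix $t>0$. The first factor is at most $1/2$ for all but finitely many $\xi$. The second is a contraction on every $L^q$. For each $\xi\neq0$, its $L^2$ norm tends to zero as $A\to\infty$, by Lemma 7(i) and interpolation with $L^1$. Hence $\tau_Q(u)\to0$.

Take $p=d$ and $K=1/\sqrt d$. Let $c_1$ be a Fourier truncation of $c_0$ in $x$ with $\|c_0-c_1\|_\infty\le K/2$. Then
$$
|\nabla S(t,0)c_1|^2\le C+C\sum_{\xi\ne0}|\nabla f_\xi|^2,
$$
where the sum is finite, each $f_\xi$ is as in Lemma 7, and $C$ is independent of $A$. Lemma 7(ii) and (E1) give the second hypothesis of Proposition 6, with one value of $E$ for all large $A$. ∎

*Proof of Theorem 1(b).* We use the argument of Horstmann–Wang [HW]. Data independent of $x$ evolve by (5) with $J=0$, whatever $A$ is. Here $\mu>8\pi$ and $\mu\notin8\pi\mathbb N$.

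Let $z_0$ be $-2\log(\eta^2+|y|^2)$, cut off outside a fixed neighbourhood of the origin and normalized to mean zero. Let $\rho_0=\mu e^{z_0}/\int e^{z_0}$. Then
$$
F(0)=(16\pi-2\mu)\log(1/\eta)+O(1).
$$
For small $\eta$, (S) shows that this is below the value of $F$ at every steady state.

If $n$ were bounded, the solution would be global and bounded by Lemma 1. Then $F$ would be bounded below, $z$ would be bounded in $H^1$, and (6) would give $\mathcal D(t_j)\to0$ along a sequence. Lemma 4 would produce a steady state with $F\le F(0)$, a contradiction. ∎

## 7. Proof of Theorem 3

We build a thin counter-current layer. Cells drift into a stream rich in chemical, which carries them towards a stagnation point, while the fluid leaves through a stream poor in cells.

In this section $x$ and $y$ are real variables. We first study the thin-layer system
$$
n_t+U\cdot\nabla n=n_{yy}-(nc_y)_y,\qquad c_t+U\cdot\nabla c=c_{yy}. \tag{11}
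$$
Solved first for $c$ and then for $n$, it is linear. For smooth periodic data and divergence-free $U$, it has a unique global smooth solution and obeys the comparison principle.

**Step 1: a profile and a test function.** Choose $q\in(1,p)$ and $\kappa$ with $\pi/K<\kappa<\sqrt q/2$. Put
$$
g(s)=e^{-qs/2}\cos\kappa s,\qquad H'=g(H),\quad H(0)=0,\qquad w=g'(H).
$$
The function $H(y)$ is analytic and increases from $-\pi/(2\kappa)$ to $\pi/(2\kappa)$. So $\sup|H|<K/2$. Also $w(-\infty)>0>w(+\infty)$. Since $H''=wH'$, the function $c=H(y)$ is a steady solution of the second equation in (11) for $U=(-xw',w)$.

With this $U$ and $c$, testing the first equation against $x^{1/q-1}\phi(y)$ produces the operator
$$
\mathcal A\phi=\phi''+(w+H')\phi'+(1-1/q)w'\phi .
$$
Let $\phi_0=e^{(q-1)H/2}$. From $g''+qg'+(q^2/4+\kappa^2)g=0$ we get
$$
\mathcal A(\phi_0\zeta)=\phi_0\big[\delta H'^2\zeta+\zeta''+(w+qH')\zeta'\big],\qquad\delta=(q-1)\Big(\frac14-\frac{\kappa^2}q\Big)>0 .
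$$
Take $\zeta=1-\eta\langle y\rangle$, where $\langle y\rangle=(1+y^2)^{1/2}$, and let $\mathcal J=\{\zeta\ge0\}$. The bracket equals
$$
\delta H'^2\zeta+\eta\big[-\langle y\rangle^{-3}-(w+qH')y/\langle y\rangle\big].
$$
The coefficient of $\eta$ is bounded and has positive limits at $\pm\infty$. So for small fixed $\eta$ the whole expression is positive on the compact interval $\mathcal J$. Hence $\phi=\phi_0\zeta$ satisfies
$$
\mathcal A\phi\ge\lambda(\phi+|\phi'|)\quad\text{on }\mathcal J \tag{12}
$$
for some $\lambda>0$. Extend $\phi$ by zero. This only adds positive point masses to $\phi''$.

**Step 2: maintaining the profile.** Let $T$ be large, $C_0=1+\|w\|_\infty$ and $\Lambda=\lceil2C_0T\rceil$. Constants in Steps 2 and 3 are independent of $T$. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

On $\Omega=\mathbb T\times(\mathbb R/2\pi\Lambda\mathbb Z)$ solve (11) with
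$$
U=(-\Psi_y,\Psi_x),\qquad\Psi=x\chi(x)\,w(y)\chi(y/\Lambda),
$$
and data
$$
n=\bar n,\qquad c=\tfrac K2\cos(x+V(y)),\qquad V=\arccos\big(2H(y)\chi(y/\Lambda)/K\big).
$$
In the box $0\le x\le1$, $|y|\le\Lambda$, the difference $r=c-H$ satisfies
$$
\mathcal Kr:=r_t-xw'r_x+wr_y-r_{yy}=0,\qquad|r|\le K,\qquad|r(0,x,y)|\le Kx .
$$
Let $\Upsilon=1+(\cos\kappa H)^{1/2}$. Then
$$
\mathcal K\Upsilon\ge\tfrac{\kappa^2}4(\cos\kappa H)^{-3/2}H'^2\ge C^{-1}|w'| .
$$
So $\mathcal K(x^\beta\Upsilon)\ge0$ for a small fixed $\beta\in(0,1)$. Also $\mathcal K(e^{C_0t}\cosh y)\ge0$. Apply the maximum principle first on the invariant line $x=0$ and then in the box. This gives
$$
|r|\le K\big(x^\beta\Upsilon+e^{C_0t}\cosh y/\cosh\Lambda\big). \tag{13}
$$

The function $w$ is analytic and not affine. Hence $\partial_y$ and $\partial_t-xw'\partial_x+w\partial_y$ satisfy Hörmander's bracket condition in $x>0$, and $\mathcal K$ is hypoelliptic there [Hö]. By the closed graph theorem, solutions of $\mathcal Kr=0$ satisfy
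$$
|r_y(t,x,y)|\le C\sup\{|r(t',x',y')|:\ |t'-t|<1,\ x/2<x'<2x,\ \operatorname{dist}(y',\mathcal J)<1\}
$$
for $y\in\mathcal J$. The constant is independent of $t$ and $x$, because $\mathcal K$ is invariant under translations in $t$ and dilations in $x$.

With (13), this gives a fixed $x_0\in(0,1/4)$ such that, for all large $T$,
$$
|c_y-H'|\le\lambda\quad\text{on }[1,T]\times(0,2x_0]\times\mathcal J. \tag{14}
$$

**Step 3: exponential growth.** Each derivative of $U$ and of the data is bounded uniformly in $\Lambda$. Differentiating the equation for $c$ and using the maximum principle gives $|c_{yy}|\le C$ for $t\le1$. Therefore $n(1)\ge a:=\bar ne^{-C}$.

Fix a smooth bump $0\le\vartheta\le1$, not identically zero, supported in the interior of $(1,2)\times\mathcal J$. For small $h>0$, let $\nu$ solve the first equation of (11) for $t\ge1$, with the same $c$ and with $\nu(1)=a\vartheta(x/h,y)$. Then $0\le\nu\le n$ and $\int\nu=Ch$. Define
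$$
Z(t)=\int_{x>0}\nu\,x^{1/q-1}\chi(x/x_0)\,\phi(y)\,dx\,dy .
$$
By (12) and (14),
$$
Z'\ge\lambda Z-Ch\quad\text{on }[1,T],\qquad Z(1)\ge C^{-1}h^{1/q}.
$$
The error $Ch$ comes from differentiating $\chi(x/x_0)$. There is no boundary term at $x=0$, since $U_1=O(x)$.

As $q>1$, we can fix $h$ so small that $Z(T)\ge C^{-1}e^{\lambda T}$. As $q<p$, the weight in $Z$ belongs to $L^{p/(p-1)}$. Hölder's inequality gives
$$
\Big(\frac1{|\Omega|}\int_\Omega n(T)^p\Big)^{1/p}\ge C^{-1}T^{-1/p}e^{\lambda T}. \tag{15}
$$
Fix $T$ so that the right side exceeds $3/\varepsilon$.

**Step 4: the prescribed data.** Start (11) instead from $(\bar n,\frac K2\cos x)$. During a time $\sigma$, apply the shear $(-V(y),0)$ with a smooth nonnegative amplitude of time integral one, vanishing near both endpoints. During a further time $\sigma$, switch on $U$ smoothly.

In coordinates following the shear, the coefficients have spatial derivatives bounded uniformly in $\sigma$. So as $\sigma\to0$, the state at time $2\sigma$ converges smoothly to the data of Step 2. Fix $\sigma$ so that the normalized norm in (15) exceeds $2/\varepsilon$ at time $T'=T+2\sigma$. From now on $U$ denotes this time-dependent field.

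**Step 5: return to (1).** Let $\ell=1/(j\Lambda)$ with $j\in\mathbb N$. On $\mathbb T^d$ take
$$
u=(\ell^{-2}U_1,\ \ell^{-1}U_2,\ 0,\dots,0)\,(t/\ell^2,x_1,x_2/\ell).
$$
In the variables $(t/\ell^2,x_1,x_2/\ell)$, with $\nabla_\ell=(\ell\partial_x,\partial_y)$, system (1) becomes
$$
n_t+U\cdot\nabla n=\nabla_\ell\cdot(\nabla_\ell n-n\nabla_\ell c),\qquad c_t+U\cdot\nabla c=\nabla_\ell\cdot\nabla_\ell c+\ell^2(n-\bar n-\gamma c)
$$
on $\Omega$. Since $H^4(\Omega)$ is an algebra and $\ell|\nabla f|\le|\nabla_\ell f|\le|\nabla f|$, energy estimates give
$$
\frac d{dt}\|n\|_{H^4}^2\le C(1+\|c\|_{H^5}^2)\|n\|_{H^4}^2,\qquad\frac d{dt}\|c\|_{H^5}^2\le C\|c\|_{H^5}^2+C\ell^2\|n\|_{H^4}^2,
$$
with $C$ independent of $\ell$.

A bootstrap on the condition $\ell\|n\|_{H^4}\le1$ bounds both norms on $[0,T']$, uniformly for small $\ell$. By compactness and uniqueness, the solutions converge uniformly to that of (11). Hence, in the original variables, $\|n(\ell^2T')\|_p\ge1/\varepsilon$ for small $\ell$.

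Take also $\ell^2T'<\varepsilon/4$. Continue $u$ smoothly so that after time $\varepsilon/2$ it equals a flow of dissipation time at most $\varepsilon/2$. Then $\tau(u)\le\varepsilon$.

Such a continuation exists: cycle rapidly through the shears $A\sin(x_{i+1})e_i$, with indices modulo $d$, switching each on and off smoothly. By Lemma 7(i), as $A\to\infty$ the $i$-th stage converges in operator norm to the heat semigroup composed with averaging in $x_i$. The product of these limits vanishes on mean-zero functions. ∎
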